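\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\Lp}{\mathsf{L}/\mathrm{poly}}

\title{The Minsky--Papert theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minsky and Papert showed that a topological property of plane figures which is recognized by perceptrons of bounded order is a function of the Euler characteristic. We prove this in every dimension. In dimensions at least three we obtain the optimal quantitative form: every other topological property requires order proportional to the number of voxels. We also prove a version for multilayer perceptrons of arbitrary depth. The proofs rest on a cut-and-paste group of cubical complexes in $\R^n$, which the Euler characteristic identifies with $\Z$.
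\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A perceptron decides a property of a black and white image by running tests on small sets of pixels and comparing a weighted sum of the answers with a threshold. Its \emph{order} is the largest number of pixels read by one test. In 1969, Minsky and Papert \cite{MP} asked which geometric properties can be decided with an order that stays bounded as the image grows. They showed that connectedness cannot. Their Theorem 5.9, whose proof they credit to Paterson, goes much further: in the plane, every topological property of bounded order is a function of the Euler characteristic $\chi$.

The Euler characteristic is a sum of local terms in every dimension, and Levitt \cite{Levitt} showed that it is essentially the only homotopy invariant of finite complexes given by such a sum. A perceptron is more flexible in two ways: it is a polynomial in the local data, and only its sign has to be invariant. To our knowledge, it has remained open whether the Minsky--Papert theorem holds for images of dimension three or more. The planar proof uses the description of a figure by the nesting of its components and holes. In space, figures include all knots and links, and there are nonlinear local formulas, such as Gauss's quadratic formula for the linking number of oriented curves.

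We answer this question in all dimensions. An image is a union of voxels in the \emph{retina} $[0,L]^n$, which has $N=L^n$ voxels. A \emph{topological predicate} is a property of those images that are nonempty manifolds, invariant under orientation-preserving PL homeomorphisms of $\R^n$. We call it \emph{Eulerian} if it is a function of $\chi$.

\begin{introthm}\label{thmA}
Let $n\geq 3$ and let $\psi$ be a topological predicate.
\begin{enumerate}[(i)]
\item If $\psi$ is not Eulerian, then there is $c>0$ such that, for all large $N$, every perceptron computing $\psi$ has order at least $cN$.
\item The predicate $\psi$ has bounded order if and only if $\psi=f\circ\chi$ for a function $f\colon\Z\to\{0,1\}$ that changes value finitely often.
\end{enumerate}
\end{introthm}

Every predicate has order at most $N$, so (i) is optimal up to the constant. It applies equally to connectedness, to knottedness and to the vanishing of a Betti number.

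Minsky and Papert also posed the problem of extending their limitations to machines with several layers \cite[Chapter 13]{MP}. We allow any number of tests of bounded order, followed by a network of threshold units. The \emph{size} counts only the threshold units, so an ordinary perceptron has size one. The Euler characteristic is again the dividing line.

\begin{introthm}\label{thmB}
Let $n\geq3$. Every Eulerian predicate is computed by multilayer perceptrons of order $2^n$, depth $4$ and size $O(\sqrt N)$. If a topological predicate is not Eulerian, then for each fixed $d$ the multilayer perceptrons of order $d$ that compute it have size $\Omega(N/\log^2N)$, whatever their depth and weights.
\end{introthm}

For bounded depth one expects a superpolynomial bound. We prove an exponential one for two layers with small weights in the first layer (Proposition \ref{gamba}). We do not prove such a bound for all bounded depths, but we show that it is equivalent to a standard open separation of nonuniform complexity classes.

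\begin{introthm}\label{thmC}
For $n\geq3$, the topological predicates computed by threshold circuits of bounded depth and polynomial size are exactly the Eulerian ones if and only if $\Lp\not\subseteq\TC$. For $n=2$, they are exactly the Eulerian ones provided that $\NC\not\subseteq\TC$.
\end{introthm}

All three theorems follow from a universality statement. A Boolean function $g$ is a \emph{projection} of $\psi$, in the sense of \cite{SV}, if $g$ is obtained from $\psi$ by setting each voxel equal to a constant, a variable or a negated variable.

\begin{introthm}\label{thmD}
Let $\psi$ be a topological predicate that is not Eulerian. There is a constant $C$ such that $g$ or its negation is a projection of $\psi$ on $[0,L]^n$ in each of the following cases:
\begin{enumerate}[(i)]
\item $n\geq3$, $g$ has a branching program of width $w$ and length $\ell$, and $L\geq Cw\ell^{1/n}$;
\item $n=2$, $g$ has a formula with $\ell$ leaves, and $L\geq C\ell$.
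\end{enumerate}
\end{introthm}

We avoid classifying figures by passing to a cut-and-paste group, as Karras, Kreck, Neumann and Ossa \cite{SK} did for closed manifolds. Our operation cuts a cell out of a complex and pastes it into a hole elsewhere. The Euler characteristic turns out to be its only invariant. A predicate that is not Eulerian therefore changes value under a single operation, and we use that operation to simulate a computation.

The plan of making a predicate compute parity by means of an elementary move comes from \cite[Chapter 5]{MP}. For connectivity problems themselves, reductions of this kind are well known: see \cite{CM} for forests with two components and \cite{ABCDR} for grid graphs. What is new here is that such reductions exist for every predicate that is not Eulerian. The passage from Theorem \ref{thmD} to lower bounds uses known methods, which we credit where they occur.

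\subsection*{Overview} Section \ref{sec:cut} defines the cut-and-paste group and computes it. Section \ref{sec:univ} turns switching networks into figures and proves Theorem \ref{thmD}. Section \ref{sec:bounds} deduces Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

\begin{conv}
The dimension $n\geq2$ is fixed. Manifolds, balls and homeomorphisms are piecewise linear, and distances are measured in the maximum norm. Implied constants may depend on $n$, on the predicate and on the order $d$, but not on the retina.
\end{conv}

\section{Cut-and-paste invariants of figures}\label{sec:cut}

In this section, we extend topological predicates to cubical complexes of any dimension, and we characterize the Eulerian predicates by invariance under one cut-and-paste operation.

\subsection{Topological predicates}
A \emph{cell} is a face, of any dimension, of a cube $p+[0,1]^n$ with $p\in\Z^n$. A \emph{voxel} is an $n$-dimensional cell. A \emph{complex} is a nonempty finite union of cells. A \emph{figure} is a finite union of voxels, and it is \emph{regular} if it is a nonempty $n$-manifold with boundary. We encode a figure in $[0,L]^n$ by $N=L^n$ bits, one for each voxel.

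\begin{definition}
A \emph{topological predicate} is a function $\psi$ from regular figures to $\{0,1\}$ such that $\psi(X)=\psi(Y)$ whenever an orientation-preserving homeomorphism of $\R^n$ carries $X$ to $Y$. It is \emph{Eulerian} if $\psi=f\circ\chi$ for some $f\colon\Z\to\{0,1\}$. A device \emph{computes} $\psi$ on $[0,L]^n$ if it outputs $\psi(X)$ for every regular figure $X\subseteq[0,L]^n$.
\end{definition}

Nothing is required on the other figures, which only strengthens the lower bounds. Accordingly, in a projection of $\psi$ we require every assignment of the variables to give a regular figure.

\begin{example}
Let $n=3$. A ball has the same Euler characteristic as the disjoint union of a ball and a solid torus. Hence connectedness and the vanishing of the first Betti number are not Eulerian. Neither is any predicate that distinguishes two knotted solid tori.
\end{example}

\begin{rem}
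Both conditions in the definition of a regular figure are needed. Being empty has order one, and having a local cut point has order at most $2^n$, but neither property is determined by $\chi$. On the other hand, every nonempty figure is homotopy equivalent to a regular one by Lemma \ref{thick} below. So a homotopy invariant predicate that is Eulerian is a function of $\chi$ on all nonempty figures.
\end{rem}

\subsection{Shapes of complexes}
The \emph{shape} of a nonempty compact polyhedron $P\subset\R^n$ is the class of a regular neighbourhood of $P$ under orientation-preserving homeomorphisms of $\R^n$. We use the following facts from \cite[Chapters 2 and 3]{RS}.

\begin{enumerate}[(P1)]
\item Regular neighbourhoods of $P$ are $n$-manifolds, and they are unique up to ambient isotopy. If $P$ is an $n$-manifold, it is ambient isotopic to them. If $P$ collapses to $P'$, then $P$ and $P'$ have the same shape.
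\item The union $P\cup B$ collapses to $P$ if $B$ is an $m$-ball and $P\cap B$ is an $(m-1)$-ball in $\partial B$. It also does so if $(B,P\cap B)\cong(Z\times[0,1],Z\times\{0\})$ for a compact polyhedron $Z$.
\item The union of two $m$-balls whose intersection is an $(m-1)$-ball in the boundary of each is an $m$-ball. Removing the interior of an $m$-ball from an $m$-sphere leaves a ball. Removing the interiors of two disjoint $m$-balls leaves a copy of $S^{m-1}\times[0,1]$.
\item Two orientation-preserving embeddings of an $n$-ball in the interior of a connected oriented $n$-manifold differ by a compactly supported ambient isotopy.
\end{enumerate}

\begin{lemma}\label{thick}
For a complex $K$, let $K^+$ be the union of the voxels that meet the dilate $3K$. Then $K^+$ is a regular neighbourhood of $3K$. In particular, it is a regular figure.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance to $K$, so that $K^+=3\cdot\{\delta\leq1/3\}$. Up to a symmetry of the grid, a maximal simplex of its barycentric subdivision is
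\[
\Delta=\{1/2\geq y_1\geq\dots\geq y_n\geq0\}.
\]
The vertices of $\Delta$ are the centres of the cells $F_j=[0,1]^j\times\{0\}$. A cell that does not contain the origin is at distance at least $1/2$ from $\Delta$. Thus $\delta\geq1/2$ on $\Delta$ if $F_0\not\subseteq K$. Otherwise $\delta=y_{j+1}$ on $\Delta$, where $j$ is maximal with $F_j\subseteq K$ and $y_{n+1}=0$.

So $\min(2\delta,1)$ is the simplicial map to $[0,1]$ which is $0$ on the vertices in $K$ and $1$ on the other vertices. Its sublevel sets at levels in $(0,1)$ are derived neighbourhoods of $K$.
\end{proof}

For a topological predicate $\psi$ we put $\psi[K]=\psi(K^+)$. By (P1), this value depends only on the shape of $K$, and $\psi[X]=\psi(X)$ for a regular figure $X$.

Call two complexes \emph{split} if a hyperplane perpendicular to a coordinate axis separates them.

\begin{lemma}\label{sum}
The shape of the union of two split complexes depends only on their shapes. This defines a commutative and associative sum of shapes.
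\end{lemma}

\begin{proof}
Choose regular neighbourhoods $U_1,U_2$ inside disjoint boxes $C_1,C_2$. Let $\iota_i\colon C_i\to\R^n$ be orientation-preserving embeddings with disjoint images. Apply (P4) to $C_1$, and then to $C_2$ in the complement of the image of $C_1$, which is connected. This shows that $\iota_1(U_1)\cup\iota_2(U_2)$ has the shape of $U_1\cup U_2$.

Now let $U_i'=h_i(U_i)$ lie in disjoint boxes $C_i'$, where the $h_i$ are orientation-preserving homeomorphisms of $\R^n$. Choose disjoint orientation-preserving embeddings $j_i$ of boxes containing $h_i(C_i)\cup C_i'$. Both $U_1\cup U_2$ and $U_1'\cup U_2'$ have the shape of $j_1(U_1')\cup j_2(U_2')$. Commutativity is clear, and associativity is seen by placing three complexes in a row.
\end{proof}

\subsection{The exchange group}
If $\sigma$ is a maximal cell of $K$, we write $K-\sigma$ for $K$ with the relative interior of $\sigma$ removed.

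\begin{definition}\label{exchange}
An \emph{exchange} consists of a complex $K$, two distinct parallel maximal cells $\sigma_0,\sigma_1$ of $K$ of dimension $1\leq k\leq n-1$, and a vector $e\in\{\pm e_1,\dots,\pm e_n\}$ perpendicular to them, such that the open rays from the centres of $\sigma_0$ and $\sigma_1$ in direction $e$ miss $K$. We say that $K-\sigma_0$ and $K-\sigma_1$ \emph{differ by an exchange}.
\end{definition}

Let $E_n$ be the set of complexes modulo the equivalence relation generated by exchanges and by equality of shapes. An exchange remains one after we add a further complex far away in direction $-e$. So the sum of Lemma \ref{sum} makes $E_n$ a commutative semigroup.

\begin{theorem}\label{group}
The semigroup $E_n$ is a group, and $\chi\colon E_n\to\Z$ is an isomorphism.
\end{theorem}

\begin{proof}
The Euler characteristic is additive, depends only on the shape, and is preserved by exchanges. Let $t$ be the class of a point. Let $[S^k]$ be the class of the boundary of a $(k+1)$-cell. It is independent of the cell, since any two such cells are related by an orientation-preserving symmetry of the grid.

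\subsubsection*{The identity} Given $K$, choose a vertex $v$ with largest first coordinate. Attach the edge $\sigma_0=[v,v+e_1]$ and the boundary of the square $v+[1,2]e_1+[0,1]e_2$. Let $\sigma_1$ be the edge $v+[1,2]e_1+e_2$. This is an exchange with $e=e_2$. Removing $\sigma_0$ leaves a split union of $K$ and a circle. Removing $\sigma_1$ leaves a complex that collapses to $K$. Hence $[K]+[S^1]=[K]$, and we write $0$ for $[S^1]$.

\subsubsection*{The inverse of a point} In the first coordinate plane, let $\Theta$ be the union of the boundaries of $[0,1]\times[0,1]$ and $[1,2]\times[0,1]$. Attach $\sigma_0=[2,3]\times\{0\}$, and let $\sigma_1=[0,1]\times\{1\}$ and $e=e_2$. Removing $\sigma_0$ leaves $\Theta$ and a point. Removing $\sigma_1$ leaves a complex that collapses to the boundary of a square. Hence $[\Theta]+t=0$.

\subsubsection*{Removing a cell} Suppose that $K$ has dimension $1\leq k\leq n-1$. Choose a $k$-cell of $K$ and a coordinate vector $e$ perpendicular to it. Let $\sigma$ be its last translate in direction $e$ that is a cell of $K$. The open ray from the centre of $\sigma$ runs through the interiors of later translates and of $(k+1)$-cells, so it misses $K$.

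Translate $\sigma$ far in a coordinate direction parallel to $\sigma$, obtaining $\sigma'$, and put $F=\sigma'-[0,1]e$. Then $\partial F$ is split from $K$ by a hyperplane parallel to $e$, and $(K\cup\partial F,\sigma,\sigma',e)$ is an exchange. Since $\partial F-\sigma'$ collapses to a point, we get $[K-\sigma]+[S^k]=[K]+t$. Put $s_0=t$ and $s_k=[S^k]-t$ for $k\geq1$. Then
\begin{equation}\label{remove}
[K]=[K-\sigma]+s_k .
\end{equation}

\subsubsection*{Conclusion} Apply \eqref{remove} to a single $k$-cell, whose class is $t$. For $k=1$ we get $t=2t+s_1$. For $2\leq k\leq n-1$ we get $t=(s_{k-1}+t)+s_k$. Therefore $s_k=(-1)^kt$. Induction on the number of cells now gives $[K]=\chi(K)\,t$ whenever $\dim K\leq n-1$.

Finally, if $K$ contains voxels, one with largest first coordinate has a free face. So every complex collapses to one of dimension at most $n-1$, and $[K]=\chi(K)\,t$ for all $K$.
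\end{proof}

\begin{cor}\label{witness}
If a topological predicate $\psi$ is not Eulerian, there is an exchange with $\psi[K-\sigma_0]\neq\psi[K-\sigma_1]$.
\end{cor}

\begin{proof}
Otherwise $K\mapsto\psi[K]$ factors through $E_n$, and hence through $\chi$.
\end{proof}

\section{Non-Eulerian predicates are universal}\label{sec:univ}

In this section, we prove Theorem \ref{thmD}. We pull a hollow, branching finger out of each of the two cells of an exchange. The input decides which branches belong to which finger, and this has no effect on the shape. We then open a hole at a fixed place. The hole punctures either $\sigma_0$ or $\sigma_1$, according to the finger that reaches it.

\subsection{Switching networks}
A \emph{literal} is a variable $z_i$ or its negation.

\begin{definition}
A \emph{network} is a finite graph $\Gamma$ with a \emph{source} $v_*$, two \emph{roots} $r_0,r_1$, and a label on each edge, which is either a literal or the constant $1$. For $z\in\{0,1\}^m$, let $\Gamma(z)$ be the spanning subgraph formed by the edges whose label has value $1$. We require every $\Gamma(z)$ to be a forest with exactly two components, one containing each root.

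The network \emph{computes} the function $g$ for which $v_*$ lies in the component of $r_{g(z)}$. It is a \emph{grid network of side $D$} if $\Gamma$ is a subgraph of the grid graph on $\{0,\dots,D\}^n$ and both roots have first coordinate $0$.
\end{definition}

Two modifications preserve the forest condition and the function computed. We may replace a vertex by a tree whose edges are labelled $1$. We may also subdivide an edge, keeping its label on one piece and labelling the other pieces $1$.

\subsection{From networks to figures}

\begin{prop}\label{simulate}
Let $\psi$ be a topological predicate that is not Eulerian. There is a constant $C_0$ with the following property. If $g$ is computed by a grid network of side $D\geq1$ and $L\geq C_0D$, then $g$ or its negation is a projection of $\psi$ on $[0,L]^n$.
\end{prop}

\begin{proof}
Fix an exchange as in Corollary \ref{witness}, with cells of dimension $k$. Composing $\psi$ with a symmetry of the grid gives a topological predicate with the same projections. We may therefore assume that $e=e_1$, that the $\sigma_a$ are parallel to $e_2,\dots,e_{k+1}$, and that $K\subset\{y_1\leq-3\}$.

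For $p\in\Z^n$, put $c_p=p+[0,1]^{k+1}\times\{0\}$, and call its face in the hyperplane $y_1=p_1$ its \emph{left face}. Then $\sigma_a$ is the left face of $c_{q_a}$ for a point $q_a\in\Z^n$.

\subsubsection*{Attaching the network} Let $\Gamma$ be the given network. The grid paths that run from $q_0$ and $q_1$ in direction $e_1$ to the hyperplane $y_1=-2$ are disjoint, by Definition \ref{exchange}. Their endpoints lie in a slab $\{-2,-1\}\times[-D_0,D+D_0]^{n-1}$, where $D_0$ depends only on $K$. The grid graph of this slab is $2$-connected. By Menger's theorem, it contains two disjoint paths from these endpoints to $r_0-e_1$ and $r_1-e_1$, in some order.

Add all these paths to $\Gamma$, together with the edges $[r_a-e_1,r_a]$, and label the new edges $1$. We obtain a network with roots $q_0,q_1$. It computes a function $g'$ which is $g$ or its negation.

Call two $(k+1)$-cells \emph{adjacent} if they share a $k$-cell. For $j\leq k+1$, the cells $c_p$ and $c_{p+e_j}$ are adjacent. For $j>k+1$, both are adjacent to the cell $c_{p,j}$ swept out by moving the left face of $c_p$ one step in direction $e_j$. Replace each vertex $p$ of the network by $c_p$, and subdivide each edge $[p,p+e_j]$ with $j>k+1$ by $c_{p,j}$. This gives a network $\Lambda$ computing $g'$, whose vertices are distinct $(k+1)$-cells and whose edges join adjacent cells.

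No vertex of $\Lambda$ is a cell of $K$, and neither is any $k$-cell shared along an edge of $\Lambda$. Indeed, each of these cells either lies in $\{y_1\geq-2\}$ or has its centre on one of the two open rays.

\subsubsection*{Thickening the forest} Fix a large integer $M$, depending only on $n$, and call the cells of the grid $\frac1M\Z^n$ \emph{fine}. In each $k$-cell $\tau$, choose pairwise disjoint fine $k$-cells, called \emph{gates}, at distance at least $2/M$ from $\partial\tau$. We take one gate for each pair of $(k+1)$-cells containing $\tau$, and one \emph{spare} gate. There is room for them because $k\geq1$.

The \emph{hub} of a $(k+1)$-cell $c$ is the cube of points of $c$ at distance at least $1/M$ from $\partial c$. For a gate $Q\subset\partial c$, the \emph{neck} of $Q$ in $c$ is the fine $(k+1)$-cell of $c$ that has $Q$ as a face. It meets $\partial c$ in $Q$, and it meets the hub in the opposite face, which we call its \emph{inner face}. Distinct necks in $c$ are disjoint. The \emph{band} of an edge $\{c,c'\}$ of $\Lambda$ is the union of the necks in $c$ and $c'$ of the gate assigned to this pair. Distinct bands are disjoint.

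Let $Q_a$ be the spare gate of $\sigma_a$, and let $T_a$ be its neck in $c_{q_a}$. In the source cell $c_{v_*}$, choose the neck of any spare gate, and let $Q_*$ be its inner face. Thus $Q_*$ is a fine $k$-cell in the boundary of the hub of the source, and it is disjoint from all bands and from $T_0$ and $T_1$.

For an input $z$ and $a\in\{0,1\}$, let $B_a=B_a(z)$ be the union of $T_a$ with the hubs and bands of the component of $c_{q_a}$ in $\Lambda(z)$. This component is a tree. So $B_a$ is built from $T_a$ by attaching hubs and necks one at a time, each along one fine $k$-cell. By (P3), it is a $(k+1)$-ball. The two balls are disjoint, and
\[
B_a\cap K=Q_a\subset\partial B_a,\qquad Q_*\subset\partial B_{g'(z)} .
\]
Define $K(z)$ by removing the relative interiors of the maximal fine cells $Q_0$, $Q_1$ and $Q_*$ from $K\cup\partial B_0\cup\partial B_1$.

\subsubsection*{The shape of $K(z)$} Put $a=g'(z)$ and $b=1-a$. We claim that $K(z)$ has the shape of $K-\sigma_a$. Write
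\[
A=\partial B_a-Q_a-Q_*,\qquad P=(K-Q_a-Q_b)\cup(\partial B_b-Q_b),
\]
where the minus signs again remove relative interiors. Then $K(z)=P\cup A$ and $P\cap A=\partial Q_a$. By (P3), $A$ is a cylinder on $\partial Q_a$. So $K(z)$ collapses to $P$ by (P2).

Next, consider the polyhedron $P\cup B_b=(K-Q_a)\cup B_b$. The ball $B_b$ meets $P$ in the $k$-ball $\partial B_b-Q_b$, and it meets $K-Q_a$ in the $k$-ball $Q_b$. Hence this polyhedron collapses both to $P$ and to $K-Q_a$.

Finally, $\sigma_a-Q_a$ is a cylinder on $\partial\sigma_a$, and $\sigma_a$ is maximal in $K$. So $K-Q_a$ collapses to $K-\sigma_a$. The claim follows from (P1).

\subsubsection*{The projection} The dilate $M\cdot K(z)$ is a complex. Let $X(z)=(M\cdot K(z))^+$. This is a regular figure, and
\[
\psi(X(z))=\psi[K-\sigma_{g'(z)}].
\]
By the choice of the exchange, this function of $z$ is $g$ or its negation.

A voxel belongs to $X(z)$ exactly when the corresponding cube $V$ of side $1/(3M)$ meets $K(z)$. Distinct bands are at distance at least $1/M$, so $V$ meets at most one band. The set $B_0\cup B_1$ consists of $T_0$, $T_1$, all the hubs of $\Lambda$, and the bands whose label has value $1$. Near $V$, it therefore depends on at most one variable. The same is then true of its boundary, and of $K(z)$. Hence the bit of each voxel is a constant or a literal.

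All the figures $X(z)$ lie in one box of side at most $C_0D$, where $C_0$ depends only on $K$ and $M$. A translation moves this box into the retina.
\end{proof}

\subsection{Drawing networks in the grid}
A \emph{branching program} of width $w\geq2$ and length $\ell\geq1$ has levels $V_0=\{v_*\},V_1,\dots,V_\ell=\{r_0,r_1\}$, each with at most $w$ nodes. Each node of $V_{t-1}$ has two edges to $V_t$, labelled by a variable and by its negation. For each input, every node other than a root has exactly one outgoing edge with value $1$. So a branching program is a network.

\begin{lemma}\label{layout}
Let $n\geq3$. A function with a branching program of width $w$ and length $\ell$ is computed by a grid network of side $2w\lceil\ell^{1/n}\rceil$.
\end{lemma}

\begin{proof}
Divide the grid into cubical blocks, each with local coordinates in $\{0,\dots,2w-1\}^n$. In an array of $\lceil\ell^{1/n}\rceil^n$ blocks, choose distinct blocks $\beta_1,\dots,\beta_\ell$ such that consecutive ones share a side and $\beta_\ell$ contains the origin.

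For $0\leq i<2w$, the \emph{cross of colour $i$} in a block is the tree formed by the $n$ axis-parallel segments through $(i,\dots,i)$. Its points are those with at least $n-1$ coordinates equal to $i$. Since $n\geq3$, crosses of different colours are disjoint. Crosses of the same colour in blocks that share a side are joined by a grid edge.

For $i\neq j$, choose a shortest path $\pi_{ij}$ in the block from $(j,i,i,\dots,i)$ to $(j,i,j,\dots,j)$. It joins the crosses of colours $i$ and $j$. Its points have first two coordinates $(j,i)$. So its interior meets no cross, and the paths for different ordered pairs are disjoint.

Give the nodes of $V_t$ distinct colours, less than $w$ for even $t$ and at least $w$ for odd $t$. Represent a node of $V_t$ by the crosses of its colour in $\beta_t$ and $\beta_{t+1}$, joined by an edge; for $t=0$ and $t=\ell$ there is just one cross. Consider an edge of the program from a node of colour $i$ in $V_{t-1}$ to a node of colour $j$ in $V_t$. Represent it in $\beta_t$ by $\pi_{ij}$ if its label is a variable, and by $\pi_{ji}$ if its label is a negated variable.

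We have only replaced nodes by trees and subdivided edges. The tree of a root of colour $i$ contains the point $(0,i,\dots,i)$, which we take as the new root.
\end{proof}

A \emph{formula} is built from literals, its \emph{leaves}, by the binary operations $\wedge$ and $\vee$.

\begin{lemma}\label{planar}
Let $n=2$. A function with a formula with $\ell$ leaves is computed by a grid network of side $2\ell$.
\end{lemma}

\begin{proof}
We construct by induction a network in a rectangle $[0,2\ell-2]\times[-h,h]$ with $1\leq h\leq\ell$. It contains the top and bottom sides, labelled $1$. Its source is $(0,0)$, and its roots are $r_0=(0,-h)$ and $r_1=(0,h)$.

For a single literal, take $h=1$. Label the upper edge by the literal and the lower edge by its negation.

For a conjunction, place the networks $\Gamma'$ and $\Gamma''$ of the two subformulas side by side, with one empty column between them. Add new top and bottom sides at heights $\pm h$, where $h=\max(h',h'')+1$. Join the bottom sides of $\Gamma'$ and $\Gamma''$ to the new bottom side, and the top side of $\Gamma''$ to the new top side, by vertical paths. Join the top side of $\Gamma'$ to the source of $\Gamma''$ through the empty column. Label all new edges $1$.

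For each input, the first three paths attach three of the four old trees to the new sides. The last path attaches the remaining tree to one of these. So we have a forest with two components. The source of $\Gamma'$ is joined to the new top side exactly when both subformulas are true. For a disjunction, interchange top and bottom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Combine Proposition \ref{simulate} with Lemmas \ref{layout} and \ref{planar}, and take $C=4C_0$.
\end{proof}

\section{Lower bounds for perceptrons}\label{sec:bounds}

In this section, we apply Theorem \ref{thmD} to functions that are known to be hard, and we give the upper bounds for Eulerian predicates.

\subsection{Perceptrons and their order}
A \emph{multilayer perceptron of order $d$} has any number of \emph{tests}, each a Boolean function of at most $d$ input bits, followed by a sequence of \emph{threshold units}. A threshold unit outputs $1$ when a real affine combination of the tests and of the earlier units is positive, and $0$ otherwise. The last unit gives the output. The \emph{size} is the number of threshold units, and the \emph{depth} is the length of the longest chain of units in which each uses the previous one. A \emph{perceptron} is the case of size one, and a \emph{threshold circuit} is the case of order one. None of these parameters increases when we take a projection or negate the output.

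Let $\ord(\psi,L)$ be the least order of a perceptron computing $\psi$ on $[0,L]^n$. Equivalently, it is the least degree of a real polynomial in the $N$ bits which is positive on a regular figure $X$ exactly when $\psi(X)=1$. We recall the symmetrization argument of \cite{MP}. Here $|z|=z_1+\dots+z_m$.

\begin{lemma}\label{symm}
If $h\colon\{0,\dots,m\}\to\{0,1\}$ changes value $\nu$ times, then a perceptron computing $z\mapsto h(|z|)$ has order at least $\nu$.
\end{lemma}

\begin{proof}
Subtract a small constant from the polynomial so that it is negative wherever $h(|z|)=0$. Its average over all permutations of the variables agrees on $\{0,1\}^m$ with a polynomial in $|z|$ of no larger degree. That polynomial changes sign at least $\nu$ times.
\end{proof}

For a cell $\tau$ of the retina, let $\varphi_\tau(X)=1$ if $\tau\subseteq X$ and $0$ otherwise. This test is the disjunction of at most $2^n$ bits, and
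\begin{equation}\label{chi}
\chi(X)=\sum_\tau(-1)^{\dim\tau}\varphi_\tau(X),\qquad |\chi(X)|\leq(2L+1)^n\leq3^nN .
\end{equation}

\begin{prop}\label{eulerian}
Let $\psi=f\circ\chi$, and let $\nu(t)$ be the number of times that $f$ changes value on $\Z\cap[-t,t]$. There is $c>0$, depending only on $n$, such that for all large $L$
\[
\nu(cN)\leq\ord(\psi,L)\leq2^n\,\nu(3^nN).
\]
\end{prop}

\begin{proof}
For the upper bound, choose a polynomial of degree $\nu(3^nN)$ that is positive at an integer of $[-3^nN,3^nN]$ exactly when $f=1$ there. Then substitute \eqref{chi}.

For the lower bound, let $m=\lfloor cN\rfloor\geq1$. The figure $\Theta^+$ obtained from the complex $\Theta$ in the proof of Theorem \ref{group} has Euler characteristic $-1$. For small $c$, the retina has room for $m$ copies of $\Theta^+$ and $2m$ further voxels, all pairwise disjoint. Switch these voxels on by variables $z_1,\dots,z_{2m}$. The resulting regular figure has Euler characteristic $|z|-m$, and Lemma \ref{symm} applies.
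\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The parity of $m$ bits has a branching program of width $2$ and length $m$. If $\psi$ is not Eulerian, Theorem \ref{thmD} shows that parity or its negation is a projection of $\psi$ for $m=\lfloor L/(2C)\rfloor^n$. By Lemma \ref{symm}, $\ord(\psi,L)\geq m$, which is at least $N/(4C)^n$ for large $L$. This proves (i). Part (ii) follows from (i) and Proposition \ref{eulerian}.
\end{proof}

\begin{rem}
Parity has formulas with $O(m^2)$ leaves. For $n=2$, the same proof therefore gives unbounded order, and it recovers the theorem of Minsky and Papert.
\end{rem}

\subsection{Arbitrary depth}
The lower bound in Theorem \ref{thmB} follows the method of Nisan \cite{Nisan}. Fix $d\geq1$, and consider the generalized inner product
\[
\mathrm{GIP}_m(z)=\sum_{t=1}^m\ \prod_{i=0}^d z_{t,i}\pmod 2 .
\]
There are $d+1$ players, and player $i$ sees every variable except $z_{1,i},\dots,z_{m,i}$. The players share random bits and communicate by broadcasting. We use three known results.

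\begin{enumerate}[(C1)]
\item Every protocol computing $\mathrm{GIP}_m$ with error probability at most $1/3$ on each input communicates $\Omega(m)$ bits \cite{BNS}.
\item If each of a fixed number of players knows an integer of at most $B$ bits, they can decide whether the sum is positive, with error probability at most $\varepsilon$, by communicating $O(\log^2(B/\varepsilon))$ bits \cite{Nisan,Viola}.
\item Every threshold function of $J$ Boolean variables has a representation whose weights and threshold are integers of $O(J\log J)$ bits \cite{Muroga}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\psi$ be a predicate that is not Eulerian. The function $\mathrm{GIP}_m$ has a branching program of width $4$ and length $(d+1)m$, which remembers the current partial sum and partial product. By Theorem \ref{thmD}, it or its negation is a projection of $\psi$ for some $m=\Theta(N)$. A multilayer perceptron of order $d$ and size $S$ for $\psi$ thus gives one for $\mathrm{GIP}_m$. We may assume that $S\leq N$.

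The players evaluate the threshold units in order. Once the values of the earlier units are public, the next unit tests whether a polynomial of degree at most $d$ in $z$ is positive. Apply (C3) with the monomials as variables. We may then take the coefficients to be integers of $N^{O(1)}$ bits.

A monomial involves at most $d$ variables, so some player sees all of them. Assign it to such a player. The value of the polynomial is now a sum of $d+1$ integers, one known to each player. By (C2), the unit can be evaluated with error probability at most $1/(3S)$ using $O(\log^2N)$ bits. The whole protocol has error probability at most $1/3$, so (C1) gives $S\log^2N=\Omega(N)$.

Now let $\psi=f\circ\chi$. Put $T=3^nN$ and $b=\lceil\sqrt{2T+1}\rceil$, and write $\chi+T=bq+r$ with $0\leq q,r<b$. We use the tests $\varphi_\tau$ and four layers of units.
\begin{itemize}
\item For $1\leq i<b$, the unit $u_i$ tests whether $\chi+T\geq bi$. Then $q=\sum_{i=1}^{b-1} u_i$, so $r$ is an affine combination of the tests and the $u_i$.
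\item For $1\leq j<b$, the unit $v_j$ tests whether $r\geq j$. Every function of $r$ is then an affine combination of the $v_j$, and every function of $q$ is an affine combination of the $u_i$.
\item For $0\leq i<b$, a unit tests whether $q=i$ and $f(bi+r-T)=1$. It does so by comparing the sum of these two indicator functions with $3/2$.
\item The output is the disjunction of the units in the third layer.
\end{itemize}
This computes $f\circ\chi$ with fewer than $3b=O(\sqrt N)$ units.
\end{proof}

\subsection{Bounded depth}
We first treat the two-layer machines that Minsky and Papert call Gamba perceptrons. The argument is the rank method of \cite{FKLMSS}.

\begin{prop}\label{gamba}
Let $\psi$ be a topological predicate that is not Eulerian. Suppose that $\psi$ is computed by one threshold unit with arbitrary real weights, applied to $S$ threshold functions of the voxels whose weights are integers of absolute value at most $W\geq1$. Then $SW\geq2^{\Omega(N)}$ if $n\geq3$, and $SW\geq2^{\Omega(N^{1/4})}$ if $n=2$.
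\end{prop}

\begin{proof}
The inner product modulo $2$ of $u,v\in\{0,1\}^m$ has a branching program of width $4$ and length $2m$. It also has a formula with $O(m^2)$ leaves. So it or its negation is a projection of $\psi$, with $m=\Omega(N)$ if $n\geq3$ and $m=\Omega(N^{1/4})$ if $n=2$.

After projection, a unit of the first layer depends on $u$ only through an integer in $[-NW,NW]$. As a matrix indexed by $(u,v)$, it therefore has rank at most $2NW+1$. The affine combination in the output unit is a matrix of rank at most $S(2NW+1)+1$. After a small change of its constant term, its entries have the signs $(-1)^{u\cdot v}$, up to an overall sign. By Forster's theorem \cite{Forster}, every real matrix with these signs has rank at least $2^{m/2}$.
\end{proof}

Recall that $\TC$, $\NC$ and $\Lp$ are the classes of sequences of Boolean functions computed, respectively, by threshold circuits of bounded depth and polynomial size, by formulas with polynomially many leaves, and by branching programs of polynomial width and length. The last class contains every problem that is decidable in logarithmic space.

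\begin{proof}[Proof of Theorem \ref{thmC}]
The $O(N)$ tests $\varphi_\tau$ are themselves threshold functions. So the construction in the proof of Theorem \ref{thmB}, which is valid for all $n\geq2$, computes every Eulerian predicate by threshold circuits of depth $5$ and size $O(N)$.

Suppose that a predicate that is not Eulerian has threshold circuits of bounded depth and polynomial size. By Theorem \ref{thmD}, every function in $\Lp$ (if $n\geq3$) or in $\NC$ (if $n=2$) is, up to negation, a projection of this predicate on a retina of polynomial size. Hence $\Lp\subseteq\TC$ or $\NC\subseteq\TC$, respectively.

Conversely, suppose that $\Lp\subseteq\TC$. A figure is connected exactly when the intersection graph of its voxels is connected. This is decidable in logarithmic space by Reingold's theorem \cite{Reingold}. So connectedness has threshold circuits of bounded depth and polynomial size. It is not Eulerian, since a point has the same Euler characteristic as the split union of a point and a circle.
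\end{proof}

\end{document}
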